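\documentclass[11pt]{article}
\usepackage{microtype,cite,amssymb,amsmath,amsthm,enumerate,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Ot}{\widetilde{\mathcal{O}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\wt}{wt}

\title{Faster Computation of Distances between\\Piecewise-Linear Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ and $g$ be piecewise-linear functions on two unrelated triangulations of a planar domain, each with $n$ triangles. Moroz and Aronov computed $\|f-g\|_2$ in $\O(n\log^4 n)$ arithmetic operations. We show that $\O(n\log^3 n)$ operations suffice, with the same polynomial multiplication routine. The algorithm is deterministic and needs no general position assumption.

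We also extend the problem to trivariate functions, where we obtain expected time $\O(n^{2-1/\omega+\eps})$; here $\omega$ is the exponent of matrix multiplication. The same bound holds for the $L_1$-distance between two terrains, for which the previous exponent was $\max\{(\omega+1)/2,\,8/5\}$.
\end{abstract}

\section{Introduction and problem statement}

Two triangulations of the same region may have quadratically many edge crossings, and each crossing contributes to the distance between functions defined over them. Fast polynomial arithmetic can add up these contributions without listing them. So far, this has been done by first cutting the set of crossings into complete grids and then running an algebraic algorithm on each grid. In this paper we gain speed by letting many grids share one algebraic computation.

\paragraph*{Background and previous work}

A \emph{terrain} is the graph of a function that is linear on each triangle of a planar triangulation. Agarwal et al.~\cite{terrains} studied how to compare two terrains under the $L_1$, $L_2$, and $L_\infty$ norms. Moroz and Aronov~\cite{MA} discovered that the $L_2$-distance can be computed in near-linear time. They partition the crossings into bipartite cliques of total size $\O(n\log^2n)$, following~\cite{CEGS}, and apply multi-point evaluation to each clique. The cost is $\O(\M(n)\log^3n)$, where $\M(n)$ is the cost of multiplying univariate polynomials of degree $n$. This is $\O(n\log^4n)$ when roots of unity are available, and $\O(n\log^4n\log\log n)$, the bound in their journal version, without them. We know of no later improvement other than through the choice of $\M$.

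The $L_1$-distance appears to be harder, since it depends on where the terrains meet in space. Agarwal, Aronov, Devillers, Knauer, and Moroz~\cite{L1} compute it in time $\O(n^{\max\{(\omega+1)/2,\,8/5\}+\eps})$, for any $\eps>0$.

\paragraph*{Problem statement and results}

We count arithmetic operations and comparisons on real numbers. As usual, we assume that $\M(n)/n$ is nondecreasing and that $\M(\O(n))=\O(\M(n))$. A \emph{piecewise-polynomial} function is given by one polynomial of bounded degree on each simplex of a triangulation. It need not be continuous, and the two triangulations may have common vertices and parallel or overlapping edges. Our main result is the following.

\begin{Theorem}\label{thm:product}
Let $f$ and $g$ be piecewise-polynomial functions on two triangulations of a planar domain $M$, each with at most $n$ triangles. A deterministic algorithm computes $\iint_M fg$ in $\O(\M(n)\log^2n)$ operations. For $\M(n)=\O(n\log n)$, this is $\O(n\log^3n)$.
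\end{Theorem}

The gain over~\cite{MA} is a factor of $\log n$ for every choice of $\M$, so it comes on top of any gain from faster Fourier transforms, such as the one announced in~\cite{DFT}. Expanding $(f-g)^p$ by the binomial formula, we deduce:

\begin{Theorem}\label{thm:distance}
In the same setting, $\|f-g\|_2$, and more generally $\|f-g\|_p$ for any fixed even $p$, can be computed with $\O(\M(n)\log^2n)$ operations and one root extraction.
\end{Theorem}

The integration formula behind Theorem~\ref{thm:product} also applies one dimension higher. For the next two results we use randomization and make the customary assumption that roots of polynomials of bounded degree can be handled exactly in constant time.

\begin{Theorem}\label{thm:space}
Let $f$ and $g$ be piecewise-polynomial functions on two triangulations of a domain in $\R^3$, each with at most $n$ tetrahedra. For any $\eps>0$, both $\iiint fg$ and $\|f-g\|_2$ can be computed in expected time $\O(n^{2-1/\omega+\eps})$.
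\end{Theorem}

\begin{Theorem}\label{thm:odd}
Let $f$ and $g$ be piecewise-linear functions on two triangulations of a planar domain, each with at most $n$ triangles. For any $\eps>0$, the distance $\|f-g\|_1$, and more generally $\|f-g\|_p$ for any fixed odd $p$, can be computed in expected time $\O(n^{2-1/\omega+\eps})$.
\end{Theorem}

Since $2-1/\omega<8/5$ whenever $\omega<5/2$, Theorem~\ref{thm:odd} improves the worst-case bound of~\cite{L1} whatever the true value of $\omega$. With $\omega<2.372$~\cite{MM}, the exponent drops from $1.686$ to $1.579$. With the recently announced bound $\omega\le9/4$~\cite{MM94}, it drops from $13/8$ to $14/9$.

Theorem~\ref{thm:product} rests on two observations. First, if subtraction is allowed, the crossings can be described by a constant number of planar dominance relations. Second, one of the two inequalities of a dominance relation can be enforced at no extra cost while fractions are brought to a common denominator.

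Section~\ref{sec:edges} expresses the integral as a sum over pairs of edges. Section~\ref{sec:dominance} reduces that sum to dominance relations, and section~\ref{sec:sums} evaluates it, proving Theorem~\ref{thm:product}. Sections~\ref{sec:multipoint} and~\ref{sec:cliques} prepare the algebraic and geometric tools for Theorems~\ref{thm:space} and~\ref{thm:odd}, which are proved in section~\ref{sec:space}. That part follows the general plan of~\cite{MA,L1}, namely clique decomposition followed by multi-point evaluation.

\section{How to integrate over pairs of edges}\label{sec:edges}

We write $[\,\cdot\,]$ for the $0/1$ truth value of a condition. A non-vertical segment $e$ has an open $x$-range $I_e=(u_e,v_e)$ and a supporting line $y=\ell_e(x)=s_ex+t_e$. Vertical edges play no role, and we discard them throughout.

For a side $e$ of a triangle $\Delta$, put $\delta(e,\Delta)=+1$ if $\Delta$ lies below $e$, and $-1$ otherwise. Almost every vertical line that meets $\Delta$ meets one side of each kind. Hence, almost everywhere,
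\begin{equation}\label{eq:indicator}
1_\Delta(x,y)=\sum_e\delta(e,\Delta)[x\in I_e][y<\ell_e(x)]
=-\sum_e\delta(e,\Delta)[x\in I_e][y>\ell_e(x)].
\end{equation}
Using the first form for $\Delta$ and the second for another triangle $\Delta'$, we get
\begin{equation}\label{eq:twotriangles}
1_{\Delta\cap\Delta'}=-\sum_{r\text{ side of }\Delta}\ \sum_{b\text{ side of }\Delta'}\delta(r,\Delta)\,\delta(b,\Delta')\,1_{\Omega(r,b)},
\end{equation}
where $\Omega(r,b)$ is the bounded region $\{(x,y):x\in I_r\cap I_b,\ \ell_b(x)<y<\ell_r(x)\}$.

Put $x_{rb}=(t_b-t_r)/(s_r-s_b)$ if $s_r\ne s_b$, and $x_{rb}=0$ otherwise.

\begin{Lemma}\label{lem:pair}
Suppose that $I_r\cap I_b=(u,v)$ is nonempty. Let $\alpha=1$ if $\ell_r>\ell_b$ immediately to the right of $u$, and $\alpha=0$ otherwise. Define $\beta$ in the same way immediately to the left of $v$. Let $\varphi$ be measurable and locally bounded, and let $\Phi$ be an indefinite integral on $\R$ of $x\mapsto\int_{\ell_b(x)}^{\ell_r(x)}\varphi(x,y)\,dy$. Then
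\begin{equation}\label{eq:pair}
\iint_{\Omega(r,b)}\varphi=\beta\bigl(\Phi(v)-\Phi(x_{rb})\bigr)-\alpha\bigl(\Phi(u)-\Phi(x_{rb})\bigr).
\end{equation}
\end{Lemma}

\begin{proof}
The function $\ell_r-\ell_b$ is affine. For $(\alpha,\beta)=(1,1)$, $(1,0)$, $(0,1)$, and $(0,0)$, the part of $(u,v)$ where it is positive is $(u,v)$, $(u,x_{rb})$, $(x_{rb},v)$, and empty, respectively. In each case the right-hand side is the increment of $\Phi$ over that part.
\end{proof}

Let $R$ and $B$ be the sets of edges of the triangulations of $f$ and $g$, called \emph{red} and \emph{blue}; we regard these sets as disjoint. Let $f_\Delta$ be the polynomial defining $f$ on $\Delta$. For $r\in R$, put $J_r=\sum_\Delta\delta(r,\Delta)f_\Delta$, summing over the one or two triangles incident to $r$. Define $J_b$ from $g$ likewise. By eq.~\eqref{eq:twotriangles},
\begin{equation}\label{eq:total}
\iint_Mfg=-\sum_{r\in R}\sum_{b\in B}\iint_{\Omega(r,b)}J_rJ_b.
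\end{equation}

Call a function of $(r,b)$ \emph{separable} if it is given as a sum of $\O(1)$ products $w_rw_b$, where the number $w_r$ is computable in constant time from the data of $r$ alone, and $w_b$ from the data of $b$ alone. Sums and products of separable functions are separable. Put $\kappa_0(s)=1$ and, for $k\ge1$,
\[
\kappa_k(s)=s^{-k}\quad\text{if }s\neq0,\qquad\kappa_k(0)=0.
\]

\begin{Lemma}\label{lem:kernel}
Take $\varphi=J_rJ_b$ and $\Phi(0)=0$. For each $\xi\in\{u_r,v_r,u_b,v_b\}$, the difference $\Phi(\xi)-\Phi(x_{rb})$ is a sum of $\O(1)$ terms $w_rw_b\,\kappa_k(s_r-s_b)$ with $k=\O(1)$.
\end{Lemma}

\begin{proof}
Integrating monomial by monomial shows that $\Phi$ is a polynomial of bounded degree with separable coefficients. Thus $\Phi(\xi)$ is separable. For $\Phi(x_{rb})$, use $x_{rb}^k=(t_b-t_r)^k\kappa_k(s_r-s_b)$, which holds for all $k\ge1$, even when $s_r=s_b$.
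\end{proof}

\section{Dominance decomposition}\label{sec:dominance}

Given two linear orders $\prec_1$ and $\prec_2$ on $R\cup B$, weights $w_e$, and a constant $k\ge0$, we call
\begin{equation}\label{eq:dominance}
\sum_{\substack{r\in R,\ b\in B\\ b\prec_1r,\ b\prec_2r}}w_rw_b\,\kappa_k(s_r-s_b)
\end{equation}
a \emph{dominance sum}. Our reduction to such sums uses the classical vertical ordering of disjoint segments, which Palazzi and Snoeyink~\cite{PS} employed to count red-blue crossings.

\begin{Lemma}\label{lem:reduction}
In $\O(n\log n)$ operations, $\iint_Mfg$ can be written as a sum of $\O(1)$ dominance sums.
\end{Lemma}

\begin{proof}
If two edges of the same color have overlapping $x$-ranges, one is below the other throughout the overlap. This relation is acyclic. Otherwise, take a shortest cycle, necessarily of length at least three, and its edge $e$ with the least $v_e$. Both neighbors of $e$ in the cycle are present immediately to the left of $v_e$. So the predecessor of $e$ is below its successor, and $e$ can be removed from the cycle, a contradiction.

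For each color, a plane sweep lists the $\O(n)$ pairs of edges that are ever consecutive on the sweep line. Any two edges with overlapping ranges are joined by a monotone chain of such pairs. A topological sort therefore assigns ranks $1,2,\ldots$ to the edges so that the lower of two overlapping edges has the smaller rank.

Substitute eq.~\eqref{eq:pair} into eq.~\eqref{eq:total}, and consider the terms containing $\alpha$. The ranges of $r$ and $b$ overlap in exactly two mutually exclusive situations: either $u_b\le u_r<v_b$, and then $u=u_r$; or $u_r<u_b<v_r$, and then $u=u_b$.

Fix $r$. The blue edges with $u_b\le u_r<v_b$ are those present immediately to the right of $u_r$. Among them, those with $\alpha=1$ form an initial segment in rank order. Let $\rho(r)$ be the largest rank in this segment, or $0$ if it is empty. Then, for every blue edge $b$,
\[
[u_b\le u_r<v_b\text{ and }\alpha=1]=\bigl([u_b\le u_r]-[v_b\le u_r]\bigr)\,[\rank(b)\le\rho(r)].
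\]
Similarly, fix $b$. Among the red edges present immediately to the right of $u_b$, those with $\alpha=1$ form a final segment. Let $\rho(b)$ be its least rank, or $|R|+1$ if it is empty. Then
\[
[u_r<u_b<v_r\text{ and }\alpha=1]=\bigl([u_r<u_b]-[v_r\le u_b]\bigr)\,[\rank(r)\ge\rho(b)].
\]
Each threshold $\rho$ is found by one binary search during the sweep, comparing lines first by height and then by slope.

Every bracket on the right-hand sides compares a number attached to $r$ with a number attached to $b$. If we sort these numbers in the appropriate direction and break ties by color, the bracket becomes $[b\prec r]$ for a linear order $\prec$. The factor multiplying the brackets is described by Lemma~\ref{lem:kernel}. It is defined for all pairs $(r,b)$, so the subtractions are legitimate, and we obtain $\O(1)$ dominance sums. The terms containing $\beta$ are handled by the mirror-image argument.
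\end{proof}

\section{Evaluation of dominance sums}\label{sec:sums}

\subsection{Reduction to a single rational function}

We begin with a single order. Decomposing the pairs $b\prec r$ into cliques, and treating each clique by multi-point evaluation, would cost $\O(\M(m)\log^2m)$ for $m$ edges. Instead, we encode all pairs in one rational function and read the answer from its poles.

Fix $k\ge1$ and put
\[
F_r(X)=\frac{w_r}{(X-s_r)^{k+1}},\qquad
G_b(X)=\frac{w_b}{(X-s_b)^{k}},\qquad
H=\sum_{b\prec r}F_rG_b.
\]
The unequal exponents will distinguish red poles from blue ones when slopes are repeated. For a rational function $A$, let $\mathcal L(A)$ be the sum, over all $\sigma\in\R$, of the coefficient of $(X-\sigma)^{-(k+1)}$ in the Laurent expansion of $A$ at $\sigma$.

\begin{Lemma}\label{lem:encode}
$\mathcal L(H)=\sum_{b\prec r}w_rw_b\,\kappa_k(s_r-s_b)$.
\end{Lemma}

\begin{proof}
Since $\mathcal L$ is linear, it suffices to consider one product $F_rG_b$. If $s_r\ne s_b$, the pole at $s_r$ contributes $w_rw_b/(s_r-s_b)^k$. The pole at $s_b$ has order at most $k$ and contributes nothing. If $s_r=s_b$, the product is $w_rw_b(X-s_r)^{-(2k+1)}$, and it contributes nothing because $2k+1\ne k+1$.
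\end{proof}

\subsection{Fast summation}

We compute $H$ by the standard technique of binary splitting; see~\cite{Bernstein}.

\begin{Lemma}\label{lem:oneorder}
If $|R|+|B|=m$ and $k\ge0$ is a constant, then $\sum_{b\prec r}w_rw_b\,\kappa_k(s_r-s_b)$ can be computed in $\O(\M(m)\log m)$ operations.
\end{Lemma}

\begin{proof}
For $k=0$, prefix sums suffice, so let $k\ge1$. For a block $E$ of consecutive elements, let $F_E$, $G_E$, and $H_E$ be the sums $\sum F_r$, $\sum G_b$, and $\sum_{b\prec r}F_rG_b$ restricted to $E$. Put
\[
D_E=\prod_{r\in E\cap R}(X-s_r)^{k+1}\prod_{b\in E\cap B}(X-s_b)^k.
\]
Then $D_E$, $D_EF_E$, $D_EG_E$, and $D_EH_E$ are polynomials of degree $\O(|E|)$. If $E$ consists of a block $E'$ followed by a block $E''$, then
\begin{gather*}
D_E=D_{E'}D_{E''},\qquad F_E=F_{E'}+F_{E''},\qquad G_E=G_{E'}+G_{E''},\\
H_E=H_{E'}+H_{E''}+G_{E'}F_{E''}.
\end{gather*}
Multiplying the last three identities by the first yields the four polynomials of $E$ from those of $E'$ and $E''$ with $\O(1)$ multiplications and additions. Recursive halving thus gives $H=N/D$ in $\O(\M(m)\log m)$ operations.

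It remains to find $\mathcal L(H)$. Sorting the slopes gives the factorization $D=\prod_\sigma(X-\sigma)^{m_\sigma}$, with distinct $\sigma$ and $\sum m_\sigma=\O(m)$. We use three standard routines~\cite[ch.~9 and~10]{GG}. A remainder tree reduces $N$ and $D$ modulo all the polynomials $(X-\sigma)^{2m_\sigma}$ in $\O(\M(m)\log m)$ operations. Rewriting the two remainders at $\sigma$ in powers of $X-\sigma$ costs $\O(\M(m_\sigma)\log(2m_\sigma))$, and reveals the first $m_\sigma$ Taylor coefficients of $N$ and of $D/(X-\sigma)^{m_\sigma}$. The latter polynomial does not vanish at $\sigma$, so one power series division, of cost $\O(\M(m_\sigma))$, gives all Laurent coefficients of $H$ of negative index at $\sigma$. These costs add up to $\O(\M(m)\log m)$, and Lemma~\ref{lem:encode} finishes the proof.
\end{proof}

\subsection{Putting it together}

We evaluate the dominance sum~\eqref{eq:dominance} by the usual divide-and-conquer scheme for dominance problems~\cite{Bentley}. Split the $m$ elements at their median with respect to $\prec_1$, and treat the pairs within each half recursively. The remaining pairs with $b\prec_1r$ have $b$ in the first half and $r$ in the second. Only the condition $b\prec_2r$ is left to enforce, so one application of Lemma~\ref{lem:oneorder} handles them all. The cost satisfies
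\[
T(m)\le T(\lfloor m/2\rfloor)+T(\lceil m/2\rceil)+\O(\M(m)\log m),
\]
whence $T(m)=\O(\M(m)\log^2m)$. Together with Lemma~\ref{lem:reduction}, this proves Theorem~\ref{thm:product}, and with it Theorem~\ref{thm:distance}.

\section{Bivariate multi-point evaluation}\label{sec:multipoint}

We now turn to Theorems~\ref{thm:space} and~\ref{thm:odd}. Fix any $\gamma>2-1/\omega$, and note that $\gamma>3/2$. The notation $\Ot$ hides logarithmic factors.

The denominators in this part involve two variables, and we will evaluate many polynomials at the same points. Van der Hoeven and Lecerf showed how to amortize such evaluations, using division by vanishing polynomials under varying weighted orders~\cite{HL21}, and later studied the cost of the preprocessing~\cite{HL25}. The next two lemmas are a version of their method. We prove them in the form that we need.

A polynomial has \emph{size} $(d_1,d_2)$ if its degree in $X$ is less than $d_1$ and its degree in $Y$ is less than $d_2$. Both numbers will always be powers of two.

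\begin{Lemma}\label{lem:division}
Let $q\le\min(d_1,d_2)$ be a power of two. Given $P$ of size $(d_1,d_2)$ and $V\ne0$ of size $(d_1/q,d_2/q)$, we can find in $\Ot(d_1d_2)$ operations polynomials $P_1$ of size $(d_1/q,2d_2)$ and $P_2$ of size $(2d_1,d_2/q)$ such that $V$ divides $P-P_1-P_2$.
\end{Lemma}

\begin{proof}
By symmetry, assume $d_1\ge d_2$. For an exponent $(i,j)\in\mathbb N^2$, put $\wt(i,j)=i+jd_1/d_2$ and $\iota(i,j)=2d_2\wt(i,j)+j$. The set $\Lambda=\{\wt<2d_1\}$ contains the exponents of $P$ and $V$. On $\Lambda$ we have $i<2d_1$ and $j<2d_2$, so the additive map $\iota$ is injective there, with values below $4d_1d_2$.

Let $\mu$ be the exponent of $V$ with the largest $\iota$; it also has the largest weight. Let $U=\{\nu\in\mathbb N^2:\nu+\mu\in\Lambda\}$. If $Q$ has its exponents in $U$, then $QV$ has its exponents in $\Lambda$. We seek such a $Q$ for which the coefficient of $P-QV$ at $\nu+\mu$ vanishes for all $\nu\in U$.

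Substitute $Z^{\iota(i,j)}$ for $X^iY^j$. The entry $(\nu,\nu')$ of our linear system is the coefficient of $Z^{\iota(\mu)+\iota(\nu)-\iota(\nu')}$ in the image of $V$. So its matrix is a principal submatrix of a triangular Toeplitz matrix of order $4d_1d_2$ with nonzero diagonal. Solve recursively for the unknowns in the upper half of the range of $\iota$, subtract their contribution by one univariate multiplication, and then solve for the lower half. This takes $\Ot(d_1d_2)$ operations, as does forming $P-QV$.

Every exponent $(i,j)$ of $P-QV$ lies in $\Lambda$ and satisfies $i<\mu_1<d_1/q$ or $j<\mu_2<d_2/q$. Let $P_1$ collect the terms of the first kind, and $P_2$ the others.
\end{proof}

\begin{Lemma}\label{lem:amortized}
For any $\eps>0$, any $m$ points of $\R^2$ can be preprocessed in $\O(m^{(\omega+1)/2+\eps})$ operations so that a polynomial of degree $\O(\sqrt m)$ can then be evaluated at all of them in $\O(m^{1+\eps})$ operations.
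\end{Lemma}

\begin{proof}
Choose a power of two $t\ge2$ with $1/\log_2t<\eps$, and put $q=2t$. By adding points, which increases $m$ by a constant factor, we may assume that $m$ is a power of $t$ and that the polynomials to be evaluated have a size $(d_1,d_2)$ with $d_1d_2=2q^2m$. Place the points at the leaves of a complete $t$-ary tree.

Consider a node with $\sigma$ points below it. For each of the $\O(\log 2\sigma)$ sizes $(l_1,l_2)$ with $l_1l_2=2\sigma$, we store a nonzero polynomial of that size vanishing at these points. One exists by counting dimensions. To find it we use~\cite[Theorem~1.5]{JNSV}, with a diagonal multiplication matrix and the uniform shift: given any $\sigma$ points and $l\le\sigma$, a nonzero polynomial of $Y$-degree less than $l$ that vanishes at the points and has the least possible $X$-degree can be computed in $\Ot(l^{\omega-1+\eps}\sigma)$ operations. Exchanging the variables if necessary, we take $l=\min(l_1,l_2)\le\sqrt{2\sigma}$. Summing over the tree gives the preprocessing bound.

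At a node with $\sigma$ points, we evaluate a polynomial $P$ of size $(d_1,d_2)$, with $d_1d_2=2q^2\sigma$, as follows. If $\sigma=1$ or $\min(d_1,d_2)<q$, then $\O(1)$ univariate multi-point evaluations suffice, at cost $\Ot(\sigma)$. Otherwise apply Lemma~\ref{lem:division} with the stored polynomial of size $(d_1/q,d_2/q)$. At the points of the node we have $P=P_1+P_2$. For each of $P_1$ and $P_2$, the product of the two size parameters is $2d_1d_2/q=2q^2\sigma/t$, so we may pass both polynomials to each of the $t$ children. The cost obeys $T(\sigma)\le2t\,T(\sigma/t)+\Ot(\sigma)$, and therefore $T(m)=\O(m^{1+1/\log_2t})$.
\end{proof}

From now on, $R$ and $B$ are arbitrary sets of at most $n$ elements, each element carrying $\O(1)$ numbers. A \emph{fraction} is an expression
\[
\frac{w_rw_b}{Q_r(X_b,Y_b)},
\]
where $Q_r$ is a polynomial of bounded degree attached to $r$ and $(X_b,Y_b)$ is a point attached to $b$, or the same expression with the colors exchanged.

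\begin{Lemma}\label{lem:fraction}
A fraction whose denominator vanishes nowhere on $R\times B$ can be summed over $R\times B$ in $\O(n^\gamma)$ operations.
\end{Lemma}

\begin{proof}
Put $k=\lceil n^{1/\omega}\rceil$, so that $k^2=\O(n)$. Split $R$ into $\O(n/k)$ groups of at most $k$ elements. In each group, write $\sum_rw_r/Q_r$ as $N/D$ with $D=\prod_rQ_r$. Both polynomials have degree $\O(k)$, and pairwise merging with fast bivariate multiplication computes them in $\Ot(k^2)$ operations.

Split $B$ into $\O(n/k^2)$ groups of at most $k^2$ elements, and preprocess the points of each group once, by Lemma~\ref{lem:amortized}. Evaluate every $N$ and $D$ on every blue group, and add up the values $w_bN(X_b,Y_b)/D(X_b,Y_b)$. Up to a factor $n^{\O(\eps)}$, with $\eps$ arbitrarily small, the cost is
\[
\frac nk\cdot k^2+\frac n{k^2}\cdot k^{\omega+1}+\frac nk\cdot\frac n{k^2}\cdot k^2=\O(n^{2-1/\omega}).\qedhere
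\]
\end{proof}

\section{Bipartite clique decompositions in space}\label{sec:cliques}

We next show that two kinds of geometric conditions can be imposed on the pairs without raising the exponent. A \emph{sign test} prescribes the sign (negative, zero, or positive) of an inner product $\langle U_r,V_b\rangle$, where $U_r,V_b\in\R^4$ are attached to $r$ and $b$. A \emph{guarded fraction} equals a given fraction on the pairs that pass $\O(1)$ given sign tests, and is zero elsewhere. Its denominator is required to be nonzero on the pairs that pass.

\begin{Lemma}\label{lem:guarded}
A guarded fraction can be summed over $R\times B$ in $\O(n^\gamma)$ operations.
\end{Lemma}

\begin{proof}
We use cuttings~\cite{Chazelle}: for $m$ planes and a constant $\rho$, one can partition $\R^3$ in $\O(m)$ time into $\O(\rho^3)$ relatively open, possibly unbounded simplices, so that all but $m/\rho$ of the planes either miss or contain any given simplex.

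Let $T_j(n)$ be the cost with $j$ tests. We argue by induction on $j$; the case $j=0$ is Lemma~\ref{lem:fraction}. Consider the last test. The elements with $V_b=0$ form a class on which its outcome is constant. Scale every other $V_b$ by a positive factor so that one coordinate is $\pm1$. These vectors now lie in eight hyperplanes. In each hyperplane, $\langle U_r,\cdot\rangle$ is an affine function of three variables, and we construct a cutting for the zero sets of the non-constant functions.

Group the blue elements by simplex and subdivide large groups. We obtain $\O(\rho^3)$ groups of at most $\lceil|B|/\rho^3\rceil$ elements. On each group, the outcome of the test is constant for all but $|R|/\rho$ red elements. The red elements known to pass on the whole group form with it an instance with $j-1$ tests, and those known to fail are dropped. To each group and its undecided red elements, apply the same step once more with the colors exchanged.

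For $n\ge\rho^4$, this leaves $\O(\rho^6)$ instances with at most $2n/\rho^4$ elements of each color. Hence
\[
T_j(n)\le C\rho^6\,T_j(2n/\rho^4)+\O(T_{j-1}(n)+n),
\]
with $C$ independent of $\rho$. As $\gamma>3/2$, we can choose $\rho$ so that $C\rho^6(2/\rho^4)^\gamma\le1/2$. It follows that $T_j(n)=\O(n^\gamma)$.
\end{proof}

Suppose now that each element $e$ also carries a line $L_e\subset\R^3$ that is not parallel to the $z$-axis. We say that $L_r$ \emph{passes above} $L_b$ if their $xy$-projections meet in exactly one point, over which $L_r$ is strictly higher. We handle this relation by polynomial partitioning. The idea of comparing heights through the partitioning surface comes from Aronov and Sharir~\cite{AS}, and Ezra and Sharir~\cite{ES} used a similar recursion to reach the exponent $3/2$ in other problems on lines in space.

\begin{Lemma}\label{lem:lines}
A guarded fraction $K$ can be summed over the pairs for which $L_r$ passes above $L_b$ in expected time $\Ot(n^\gamma)$.
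\end{Lemma}

\begin{proof}
Apply a linear change of the $xy$-coordinates to the lines so that each is parametrized as $(x,y_e(x),z_e(x))$, with $y_e$ and $z_e$ affine. This affects neither $K$ nor the relation. A \emph{piece} of $e$ is a point or an open interval of $L_e$, possibly unbounded; it inherits the data of $e$. A red and a blue piece \emph{cross} if $y_r-y_b$ is non-constant and its root lies in the $x$-ranges of both pieces.

Separate the pieces into $\O(1)$ types: points, and intervals according to which of their ends are finite. For given types, crossing is determined by the sign of the slope of $y_r-y_b$ and the signs of $y_r(\xi)-y_b(\xi)$ at the finite ends $\xi$ of the two ranges. If one piece is a point with abscissa $\xi$, the sign of $z_r(\xi)-z_b(\xi)$ also tells which of two crossing pieces is higher. Since each $\xi$ is attached to one of the pieces, all these quantities are inner products in dimension at most three. Thus, for any sets of red and blue pieces, $\O(1)$ applications of Lemma~\ref{lem:guarded} sum $K$ over either
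\begin{enumerate}[(a)]
\item the crossing pairs in which at least one piece is a point and the red piece is higher; or
\item all crossing pairs of intervals.
\end{enumerate}

We solve the following more general problem recursively: given $m$ elements, each with a set of disjoint pieces, sum $K$ over the crossing pairs in which the red piece is higher. Initially, the only piece of $e$ is $L_e$. If $m$ is below a suitable constant, we examine each pair of elements directly.

Otherwise, fix a large constant $D$. By~\cite{Guth,AAEZ}, we can find in $\O(m)$ expected time a nonzero polynomial $F$ of degree at most $D$ such that each of the $\O(D^3)$ connected components of $\{F\ne0\}$ meets $\O(m/D^2)$ of the $m$ lines. We call these components \emph{regions}.

Compute, in constant time, a cylindrical algebraic decomposition adapted to $F$~\cite{BPR}. It partitions $\R^3$ into $\O(1)$ connected cells of bounded complexity, on each of which $F$ has constant sign. The cells form stacks over the cells of a decomposition of the $xy$-plane. Each stack consists of graphs of continuous functions and the bands they delimit, ordered by height. A planar cell that is not open either lies on a line parallel to the $y$-axis or is the graph of a function of $x$. Each spatial cell lies in $\{F=0\}$ or in a single region, and we record which. Cut every line at $\O(1)$ points, which become pieces themselves if they belonged to a piece, so that every piece lies in one cell.

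For each region, recurse on the pieces contained in it. The crossing pairs that remain come from pairs of cells in one stack that do not lie in a common region. For each such pair of cells, the pairs involving a point are summed by~(a). If the two cells are distinct, their order in the stack tells which piece is higher, and we sum the pairs of intervals by~(b) or discard them.

We claim that the remaining pairs of intervals, those within a single cell, contribute nothing. Such a cell lies in $\{F=0\}$. Its projection contains two open segments of different finite slopes through a common point, and is therefore open. The cell cannot be a band, because $F$ does not vanish on an open subset of $\R^3$. So it is a graph, and the two lines have equal heights at the crossing, as claimed.

The recursion has depth $\O(\log n)$, and each level cuts a line at $\O(1)$ points. An element thus has $\O(\log n)$ pieces in any subproblem, and the expected cost satisfies
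\[
T(m)\le CD^3\,T(Cm/D^2)+\O\bigl((m\log n)^\gamma\bigr),
\]
with $C$ independent of $D$. Choosing $D$ so that $CD^3(C/D^2)^\gamma\le1/2$ gives $T(n)=\O((n\log n)^\gamma)$.
\end{proof}

\section{How to integrate between intersecting surfaces}\label{sec:space}

\subsection{Reduction to sums of fractions}

Both remaining theorems follow from the next lemma.

\begin{Lemma}\label{lem:master}
Consider a red and a blue family of $\O(n)$ triangles in the plane, with arbitrary overlaps. Let each triangle $\Delta$ carry an affine function $z_\Delta$ and a polynomial $P_\Delta$ of bounded degree. Then
\[
\sum_{\Delta\text{ red}}\ \sum_{\Delta'\text{ blue}}\ \iint_{\Delta\cap\Delta'}[z_\Delta>z_{\Delta'}]\,P_\Delta P_{\Delta'}
\]
can be computed in expected time $\Ot(n^\gamma)$.
\end{Lemma}

\begin{proof}
Let $R$ and $B$ consist of the non-vertical sides of the red and blue triangles. Each side $e$ remembers its triangle, whose affine function we write as $z_e=a_ex+c_ey+d_e$. By eq.~\eqref{eq:twotriangles}, our sum equals $\sum_{r,b}\iint_{\Omega(r,b)}[h>0]P$, where $P=\pm P_\Delta P_{\Delta'}$ has separable coefficients and
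\[
h=z_r-z_b=ax+cy+d,\qquad a=a_r-a_b,\quad c=c_r-c_b,\quad d=d_r-d_b.
\]

\emph{The indefinite integral.} Put $y_0(x)=-(ax+d)/c$ if $c\ne0$, and $y_0=0$ otherwise. Let $W(x,y)=\int_{y_0(x)}^yP(x,\eta)\,d\eta$. For fixed $x$, the function $[h>0]W$ is continuous in $y$, since $W$ vanishes where $h$ changes sign. It is therefore an indefinite integral of $[h>0]P$ with respect to $y$.

For $e\in\{r,b\}$, we have $h(x,\ell_e(x))=\lambda_ex+d+ct_e$, where $\lambda_e=a+cs_e$. Put $x_e=-(d+ct_e)/\lambda_e$ if $\lambda_e\ne0$, and $x_e=0$ otherwise. Define
\[
\Psi_e(x)=\int_0^xW(\xi,\ell_e(\xi))\,d\xi,\qquad
\Phi_e(x)=[h(x,\ell_e(x))>0]\,\bigl(\Psi_e(x)-\Psi_e(x_e)\bigr).
\]
By the same continuity argument, $\Phi_e$ is an indefinite integral of $[h>0]W$ along the line $y=\ell_e(x)$. Hence Lemma~\ref{lem:pair} applies to $\varphi=[h>0]P$ with $\Phi=\Phi_r-\Phi_b$.

Divide the pairs $(r,b)$ into $\O(1)$ classes according to the signs of the following quantities: the differences between an end of $I_r$ and an end of $I_b$; the values of $\ell_r-\ell_b$ at these four ends; and $s_r-s_b$, $c$, $\lambda_r$, and $\lambda_b$. Each is an inner product in dimension at most three, so each class is defined by sign tests. The class determines whether the ranges overlap, which edges supply $u$ and $v$, the values of $\alpha$ and $\beta$, and which case applies in the definitions of $y_0$, $x_e$, and $x_{rb}$. It remains to sum $\Phi_e(\xi)$ over a class, for $e\in\{r,b\}$ and $\xi\in\{u,v,x_{rb}\}$.

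\emph{The denominators.} The coefficients of the polynomial $\Psi_e$ are separable functions divided by a bounded power of $c$; there is no denominator if $c=0$. Therefore each of $\Psi_e(\xi)$ and $\Psi_e(x_e)$ is a separable function divided by one of
\[
c^i(s_r-s_b)^j,\qquad c^i\lambda_r^j,\qquad c^i\lambda_b^j.
\]
Here $i,j\ge0$ are bounded, and only factors that are nonzero in the class occur. The first denominator depends on $b$ only through $(c_b,s_b)$. Since $\lambda_r=a_r-a_b+(c_r-c_b)s_r$, the second depends on $b$ only through $(a_b,c_b)$. Symmetrically, the third depends on $r$ only through $(a_r,c_r)$. So $\Psi_e(\xi)-\Psi_e(x_e)$, restricted to the class, is a sum of $\O(1)$ guarded fractions.

\emph{The condition $h(\xi,\ell_e(\xi))>0$.} Let $e'$ be the other edge of the pair, and let $L_e$ be the line $y=\ell_e(x)$ lifted to the plane $z=z_e(x,y)$. There are three possibilities.
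\begin{enumerate}[(i)]
\item $\xi$ is an end of $I_e$, or $\xi=x_{rb}=0$ because $s_r=s_b$. Then the point $(\xi,\ell_e(\xi))$ depends only on $e$. The value of $h$ there is the inner product of a vector attached to $e$ with $(1,a_{e'},c_{e'},d_{e'})$, so the condition is one more sign test.
\item $\xi$ is an end of $I_{e'}$. Then the condition compares $L_e$ with the line $\{x=\xi,\ z=z_{e'}(\xi,y)\}$, which depends only on $e'$.
\item $\xi=x_{rb}$ and $s_r\ne s_b$. Then the condition compares $L_r$ with $L_b$.
\end{enumerate}
In case (i), Lemma~\ref{lem:guarded} computes the sum. In cases (ii) and (iii), the condition says precisely that the line attached to $r$ passes above the line attached to $b$, and Lemma~\ref{lem:lines} applies.
\end{proof}

\subsection{Putting it together}

For odd $p$, we have $|f-g|^p=2[f>g](f-g)^p-(f-g)^p$. The second term is integrated by Theorem~\ref{thm:product}. Binomial expansion turns the first into $p+1$ instances of Lemma~\ref{lem:master}, in which the affine functions are the pieces of $f$ and $g$, and the polynomials are their powers. Since $\gamma>2-1/\omega$ was arbitrary, Theorem~\ref{thm:odd} follows.

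For Theorem~\ref{thm:space}, describe each facet of a tetrahedron $\tau$ that is not parallel to the $z$-axis by its projection $\Delta$ and its plane $z=z_\Delta(x,y)$. Put $\delta_\Delta=+1$ if $\tau$ lies below the facet, and $-1$ otherwise. As in eq.~\eqref{eq:indicator}, almost everywhere,
\[
1_\tau=\sum_\Delta\delta_\Delta[(x,y)\in\Delta][z<z_\Delta]=-\sum_\Delta\delta_\Delta[(x,y)\in\Delta][z>z_\Delta].
\]
Use the first form for the tetrahedra of $f$ and the second for those of $g$. Writing $f_\Delta$ and $g_{\Delta'}$ for the polynomials on the tetrahedra to which the facets belong, we obtain
\[
\iiint fg=-\sum_{\Delta,\Delta'}\delta_\Delta\delta_{\Delta'}\iint_{\Delta\cap\Delta'}[z_\Delta>z_{\Delta'}]\Bigl(\int_{z_{\Delta'}}^{z_\Delta}f_\Delta g_{\Delta'}\,dz\Bigr)dx\,dy.
\]
Expand $f_\Delta$ and $g_{\Delta'}$ in powers of $z$. The inner integral becomes a sum of $\O(1)$ products of a polynomial in $x,y$ attached to $\Delta$ and one attached to $\Delta'$, so Lemma~\ref{lem:master} applies. The integrals of $f^2$ and $g^2$ take linear time, which completes the proof of Theorem~\ref{thm:space}.

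\section{Discussion}

Our improvement carries over to the terrain matching problem of~\cite{terrains,MA}, which asks for the vertical scaling $s$ and translation $t$ that bring $g$ closest to $f$. As observed in~\cite{MA}, this is a least-squares problem in two unknowns whose data are the integrals of $1$, $f$, $g$, $f^2$, $g^2$, and $fg$. Theorem~\ref{thm:product} therefore gives:

\begin{Theorem}
For two terrains $f$ and $g$ over a common domain, each with at most $n$ triangles, a pair $(s,t)$ minimizing $\|f-(sg+t)\|_2$ can be found in $\O(\M(n)\log^2n)$ operations.
\end{Theorem}

The formula for $1_\tau$ in section~\ref{sec:space} holds for any bounded polyhedron with triangular facets, if $\delta_\Delta$ records on which side of a facet the interior lies. Consequently, the volume of the intersection of two nonconvex polyhedra with $n$ triangular facets can also be computed in expected time $\O(n^{2-1/\omega+\eps})$.

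Like the bound of~\cite{MA}, our bounds count exact operations and say nothing about bit complexity. We do not know whether they are optimal. With known methods, a single complete grid of crossings costs $\O(\M(n)\log n)$, one logarithmic factor less than Theorem~\ref{thm:product}. Can an arbitrary pair of triangulations be handled as quickly as one grid?

\end{document}
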